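\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eee}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}

\subjclass[2020]{Primary 49Q20; Secondary 26D15, 28A75.}
\keywords{Fractional perimeter, quantitative isoperimetric inequality, Riesz rearrangement inequality.}

\begin{document}

\title[The strong quantitative fractional isoperimetric inequality]{A short proof of the strong quantitative fractional isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinti, Merlino and Ruffini proved that the fractional isoperimetric deficit of a set controls its Fraenkel asymmetry together with a nonlocal oscillation of its boundary. We derive their theorem, with an explicit constant, directly from the Riesz rearrangement inequality. The proof uses no regularity theory, no expansion around the ball and no earlier stability result. In a separate section we determine the optimal order of the constant in the fractional parameter.
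\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background: stability for the classical and the fractional perimeter}
A quantitative isoperimetric inequality bounds the distance of a set $E\subset\R^n$ from the family of balls in terms of its excess of perimeter. For nearly spherical sets such a bound goes back to Fuglede \cite{F}. For general sets the usual distance is the \emph{Fraenkel asymmetry}
\[
\alpha(E):=\inf_{y\in\R^n}\frac{|E\Delta B_r(y)|}{|B_r|},\qquad\text{with }|B_r|=|E|.
\]
Fusco, Maggi and Pratelli \cite{FuMP} proved that $\alpha(E)^2$ is controlled by the isoperimetric deficit, and different proofs were given in \cite{FiMP,CL}. Fusco and Julin \cite{FJ} then showed that the deficit also controls the $L^2$ oscillation of the normal to $\partial E$. Hensel and Laux \cite{HL} have recently reproved this by a calibration argument.

For $s\in(0,1)$, the \emph{$s$-perimeter} of \cite{CRS} and the corresponding deficit are
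\[
P_s(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{n+s}},\qquad
\delta_s(E):=\frac{P_s(E)-P_s(B_r)}{P_s(B_r)},\quad\text{with }|B_r|=|E|.
\]
The deficit is nonnegative and vanishes only on balls \cite{FS}. After a first stability estimate in \cite{FMM}, Figalli, Fusco, Maggi, Millot and Morini \cite[Theorem 1.1]{F2M3} obtained the sharp exponent: for $n\ge2$ and $s_0\in(0,1)$ there is a constant $C(n,s_0)$ such that
\begin{equation}\label{F2M3}
\alpha(E)^2\le C(n,s_0)\,\delta_s(E)\qquad\text{whenever }s\in[s_0,1)\text{ and }0<|E|<\infty .
\end{equation}

The fractional counterpart of the Fusco--Julin theorem is due to Cinti, Merlino and Ruffini \cite{CMR}. Set $\omega_n:=|B_1|$ and $c_{n,s}:=\frac{(n-s)P_s(B_1)}{n\omega_n}$. Their asymmetry index is
\[
A_s(E):=\inf_{y\in\R^n}\Biggl\{\frac{|E\Delta B_r(y)|}{|B_r|}+\biggl(\frac1{P_s(B_r)}\Bigl(P_s(E)-c_{n,s}\int_E\frac{dx}{|x-y|^s}\Bigr)\biggr)^{1/2}\Biggr\},
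\]
again with $|B_r|=|E|$, and they prove that $A_s(E)^2\le C_0(n,s)\delta_s(E)$. To do so they show that balls minimize a perturbation of $P_s$. This requires the existence of generalized minimizers, density estimates, the inequality \eqref{F2M3}, the regularity theory for almost minimizers of $P_s$, and a Fuglede-type expansion.

\subsection{Main results}
We give a direct proof of \cite[Theorem 1.1]{CMR}, in the following explicit form.

\begin{Theorem}\label{main}
Let $n\ge2$ and $s\in(0,1)$. Every measurable set $E\subset\R^n$ with $0<|E|<\infty$ satisfies
\[
A_s(E)^2\le\frac{4^{n+6}\,n^2}{s(1-s)}\,\delta_s(E).
\]
\end{Theorem}

The only result quoted in the proof is the Riesz rearrangement inequality. In particular \eqref{F2M3} is not used. Since $\alpha\le A_s$, that inequality follows for each fixed $s$ with an explicit constant, as asked for in \cite[Remark 1.2]{F2M3}.

Let us describe the argument and the origin of its ideas. Take $|E|=\omega_n$. Everything is expressed through the truncated second moment $\int_E\min\{|x|^2,4\}\,dx$, and there are two steps.

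First, after a translation, the deficit controls the excess of this moment over its value on the ball. Here we compare the kernel of $P_s$ with a truncated quadratic kernel. This idea is taken from Yan and Yao \cite{YY}, who used it to prove $L^1$ stability for interaction energies with locally integrable kernels; theirs is the work closest to ours in method. They handle unbounded supports by distinguishing cases and relocating the distant mass. We instead choose the origin so that the projection onto $\overline{B_2}$ has mean zero on $E$, in the manner of Weinberger \cite{W} (see also \cite{Lau}). The moment bound then follows at once for every set.

Second, the moment controls both terms of $A_s(E)$, except for the contribution of holes of $E$ near the singularity of $|x|^{-s}$. We estimate this contribution by filling the holes inside $B_r$ and averaging in $r$. This comparison is familiar from proofs of density estimates, see \cite[Theorem 4.1]{CRS} and \cite[Lemma 3.1]{F2M3}. Here it is applied once, to $E$ itself, and no minimality is needed.

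It is also observed in \cite[Section 6]{CMR} that $C_0(n,s)$ stays bounded as $s\to1^-$. The constant in Theorem \ref{main} does not, so we recover this complement separately.

\begin{Theorem}\label{uniform}
For every $n\ge2$ there exists $C(n)$ such that
\[
A_s(E)^2\le\frac{C(n)}{s}\,\delta_s(E)\qquad\text{whenever }s\in(0,1)\text{ and }0<|E|<\infty .
\]
\end{Theorem}

The order $1/s$ is optimal (Remark \ref{sharp}), and it is the one conjectured for \eqref{F2M3} in \cite[Remark 1.2]{F2M3}. For $s\le1/2$, Theorem \ref{uniform} is contained in Theorem \ref{main}. For $s>1/2$ we do take \eqref{F2M3} as an input, as \cite{CMR} does, and deduce the result by an elementary counting argument.

Section \ref{sec:prel} collects notation and consequences of the Riesz inequality. Sections \ref{sec:moment} and \ref{sec:proof} carry out the two steps above and complete the proof of Theorem \ref{main}. Section \ref{sec:unif} serves only to prove Theorem \ref{uniform}.

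\section{Preliminary notions and results}\label{sec:prel}

All sets are taken to be Borel. We write $B_r$ for the open ball of radius $r$ centered at the origin, $B:=B_1$, and $F^*$ for the centered ball with $|F^*|=|F|$. We begin with the size of $P_s(B)$.

\begin{Lemma}
We have
\begin{equation}\label{ball}
\frac{n\omega_n^2}{2s(1-s)}\le P_s(B)\le\frac{n^2\omega_n^2}{s(1-s)} .
\end{equation}
\end{Lemma}

\begin{proof}
We have $P_s(B)=\int_{\R^n}|B\setminus(B+z)|\,|z|^{-n-s}dz$ and $\int_{\R^n}\min\{|z|,1\}|z|^{-n-s}dz=\frac{n\omega_n}{s(1-s)}$. So it suffices to check that
\[
\tfrac12\omega_n\min\{|z|,1\}\le|B\setminus(B+z)|\le n\omega_n\min\{|z|,1\}.
\]
The upper bound holds because $B_{1-|z|}\subset B+z$ for $|z|<1$. For the lower bound, a chord of $B$ parallel to $z$, of length $\ell\le2$, has a part of length $\min\{|z|,\ell\}\ge\frac\ell2\min\{|z|,1\}$ outside $B+z$.
\end{proof}

Let $|F|<\infty$ and $t>0$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, applied to $\chi_F$, $\chi_{B_t}$, $\chi_F$, states that
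\[
R_F(t):=\int_{F^*}\int_{F^*}\chi_{B_t}(x-y)\,dx\,dy-\int_F\int_F\chi_{B_t}(x-y)\,dx\,dy\ \ge\ 0 .
\]
We record three consequences.

\begin{Lemma}
If $|F|<\infty$, then
\begin{equation}\label{layer}
P_s(F)-P_s(F^*)=(n+s)\int_0^\infty\frac{R_F(t)}{t^{n+s+1}}\,dt
\end{equation}
and
\begin{equation}\label{hardy}
P_s(F)\ \ge\ P_s(F^*)\ \ge\ c_{n,s}\int_F\frac{dx}{|x|^s}.
\end{equation}
\end{Lemma}

\begin{proof}
Identity \eqref{layer} follows from $|z|^{-n-s}=(n+s)\int_0^\infty\chi_{B_t}(z)\,t^{-n-s-1}dt$ and
\[
\int_F\int_{F^c}\chi_{B_t}(x-y)\,dx\,dy=|F||B_t|-\int_F\int_F\chi_{B_t}(x-y)\,dx\,dy .
\]
It gives the first inequality in \eqref{hardy}. By scaling and the definition of $c_{n,s}$ we have $P_s(F^*)=c_{n,s}\int_{F^*}|x|^{-s}dx$. The second inequality follows, since $|x|^{-s}$ is radially decreasing.
\end{proof}

Both $A_s$ and $\delta_s$ are invariant under translations and dilations, and there is nothing to prove if $P_s(E)=\infty$. \emph{From now on we assume that $|E|=\omega_n$ and $P_s(E)<\infty$.} We introduce two quantities, which depend on the position of $E$:
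\begin{align*}
M(E)&:=\frac1{\omega_n}\Bigl(\int_E\min\{|x|^2,4\}\,dx-\int_B|x|^2\,dx\Bigr),\\
b_s(E)&:=\frac1{P_s(B)}\Bigl(P_s(E)-c_{n,s}\int_E\frac{dx}{|x|^s}\Bigr).
\end{align*}
If $f:(0,\infty)\to\R$ is nondecreasing and the integrals are finite, then $|E|=|B|$ gives
\[
\int_Ef(|x|)\,dx-\int_Bf(|x|)\,dx=\int_{E\Delta B}\bigl|f(|x|)-f(1)\bigr|\,dx .
\]
Taking $f(r)=\min\{r^2,4\}$ and $f(r)=-r^{-s}$, we obtain
\begin{align}
M(E)&=\frac1{\omega_n}\int_{E\Delta B}w\,dx,\qquad\text{where }w(x):=\bigl|\min\{|x|^2,4\}-1\bigr|,\label{M}\\
b_s(E)&=\delta_s(E)+\frac{n-s}{n\omega_n}\int_{E\Delta B}\bigl|1-|x|^{-s}\bigr|\,dx.\label{b}
\end{align}

\section{Stability of the truncated second moment}\label{sec:moment}

In this section we choose the origin and bound $M(E)$ by the deficit.

\begin{Proposition}\label{prop:moment}
After a suitable translation of $E$,
\[
M(E)\le\frac{4^{n+3}\,n}{s(1-s)}\,\delta_s(E).
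\]
\end{Proposition}

\begin{proof}
Let $T$ be the nearest-point projection of $\R^n$ onto $\overline{B_2}$. Then $T=\nabla\Phi$, where $\Phi(x):=\int_0^{|x|}\min\{t,2\}\,dt$ is $2$-Lipschitz. By dominated convergence, the function
\[
g(y):=\int_E\bigl(\Phi(x-y)-\Phi(x)\bigr)\,dx
\]
is of class $C^1$, and $g(y)/|y|\to2|E|$ as $|y|\to\infty$. Hence $g$ has a minimum point $y_0$, at which $\int_ET(x-y_0)\,dx=0$. After a translation we may assume that $\int_ET\,dx=0$.

Set $k(z):=\min\{|z|^2,16\}$. Since $T$ is $1$-Lipschitz and $|T|\le2$, we have $k(x-y)\ge|T(x)-T(y)|^2$. Expanding the square,
\[
\int_E\int_Ek(x-y)\,dx\,dy\ge2\omega_n\int_E|T|^2\,dx=2\omega_n\int_E\min\{|x|^2,4\}\,dx .
\]
On the other hand $\int_B\int_Bk(x-y)\,dx\,dy=2\omega_n\int_B|x|^2dx$. We subtract and use the formula $k(z)=16-\int_0^42t\,\chi_{B_t}(z)\,dt$ to get
\[
2\omega_n^2\,M(E)\le\int_0^42t\,R_E(t)\,dt .
\]
Now $R_E\ge0$, and $t\le4^{n+3}\,t^{-n-s-1}$ for $0<t\le4$. Therefore \eqref{layer} gives
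\[
\omega_n^2\,M(E)\le\frac{4^{n+3}}{n+s}\,P_s(B)\,\delta_s(E),
\]
and we conclude by the upper bound in \eqref{ball}.
\end{proof}

\section{Control of the asymmetry and proof of Theorem \ref{main}}\label{sec:proof}

We now show that $M(E)$ and $\delta_s(E)$ together control $A_s(E)$, wherever the origin is placed.

\begin{Proposition}\label{prop:asym}
We have
\begin{align}
|E\Delta B|^2&\le16\,n\,\omega_n^2\,M(E),\label{fraenkel}\\
b_s(E)&\le2\,\delta_s(E)+26\,M(E).\label{osc}
\end{align}
Consequently,
\begin{equation}\label{AM}
A_s(E)^2\le4\,\delta_s(E)+58\,n\,M(E).
\end{equation}
\end{Proposition}

\begin{proof}
For $t>0$, the set $\{x\in B:w(x)<t\}$ has measure $\omega_n\bigl(1-(1-t)_+^{n/2}\bigr)\le n\omega_nt$. By \eqref{M} and Chebyshev's inequality,
\[
\tfrac12|E\Delta B|=|B\setminus E|\le\omega_n\Bigl(nt+\frac{M(E)}t\Bigr).
\]
Optimizing in $t$ gives \eqref{fraenkel}.

To prove \eqref{osc} we split the integral in \eqref{b}. For $|x|\ge1/4$ we have $|1-|x|^{-s}|\le|1-|x|^{-1}|\le4w(x)$. Thus, setting $H_r:=B_r\setminus E$,
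\begin{equation}\label{split}
b_s(E)\le\delta_s(E)+4M(E)+\frac{c_{n,s}}{P_s(B)}\int_{H_{1/4}}\frac{dx}{|x|^s}.
\end{equation}
Let $r\in(1/4,1/2)$. The sets $E$, $H_r$ and $G_r:=(E\cup B_r)^c$ form a partition of $\R^n$, so the definition of $P_s$ gives
\[
P_s(H_r)+P_s(E\cup B_r)=P_s(E)+2\int_{H_r}\int_{G_r}\frac{dy\,dx}{|x-y|^{n+s}}.
\]
We apply \eqref{hardy} to both terms on the left. It gives $P_s(H_r)\ge c_{n,s}\int_{H_{1/4}}|x|^{-s}dx$ and, since $|E\cup B_r|\ge\omega_n$, also $P_s(E\cup B_r)\ge P_s(B)$. On the right, $|x-y|\ge r-|x|$ for $x\in H_r$ and $y\in G_r$. Hence
\[
c_{n,s}\int_{H_{1/4}}\frac{dx}{|x|^s}\le P_s(B)\,\delta_s(E)+\frac{2n\omega_n}s\int_{H_r}\frac{dx}{(r-|x|)^s}.
\]
We average over $r\in(1/4,1/2)$. Since $\int_{|x|}^{1/2}(r-|x|)^{-s}dr\le\frac1{1-s}$, Fubini's theorem yields
\[
c_{n,s}\int_{H_{1/4}}\frac{dx}{|x|^s}\le P_s(B)\,\delta_s(E)+\frac{8n\omega_n}{s(1-s)}\,|H_{1/2}| .
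\]
As $w\ge3/4$ on $B_{1/2}$, we have $|H_{1/2}|\le\frac43\omega_nM(E)$. By the lower bound in \eqref{ball}, the last term above is then at most $22\,P_s(B)M(E)$. Inserting this in \eqref{split} proves \eqref{osc}.

Finally, the choice $y=0$ in the definition of $A_s$ gives
\[
A_s(E)^2\le2\,\omega_n^{-2}|E\Delta B|^2+2\,b_s(E)\le4\,\delta_s(E)+(32n+52)M(E),
\]
and \eqref{AM} follows because $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Translate $E$ as in Proposition \ref{prop:moment}. Then \eqref{AM} gives
\[
A_s(E)^2\le\Bigl(4+\frac{58\cdot4^{n+3}\,n^2}{s(1-s)}\Bigr)\delta_s(E)\le\frac{4^{n+6}\,n^2}{s(1-s)}\,\delta_s(E).\qedhere
\]
\end{proof}

\begin{Remark}[Asymptotic behavior as $s\to0^+$]\label{sharp}
The factor $1/s$ cannot be improved. Fix a smooth bounded set $E$ of volume $\omega_n$ which is not a ball. Then $R_E(t)=0$ for large $t$, and $R_E(t)=O(t^{n+1})$ as $t\to0$. By \eqref{layer} the difference $P_s(E)-P_s(B)$ stays bounded as $s\to0^+$, so $\delta_s(E)=O(s)$ by \eqref{ball}. On the other hand $A_s(E)\ge\alpha(E)>0$.
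\end{Remark}

\section{Uniformity as \texorpdfstring{$s\to1^-$}{s tends to 1} and proof of Theorem \ref{uniform}}\label{sec:unif}

The constants in Proposition \ref{prop:asym} do not depend on $s$, so only Proposition \ref{prop:moment} needs a substitute. In this section $c$ and $C$ denote positive constants depending only on $n$. We consider the pairs of points at which $\chi_E$ fails to be radially nonincreasing:
\[
\I:=\{(x,y)\in E^c\times E:|x|<|y|\},\qquad I(t):=\bigl|\{(x,y)\in\I:|x-y|<t\}\bigr| .
\]
The next lemma expresses $b_s$ in terms of these pairs. It is an instance of the calibration of a nonlocal perimeter by a foliation \cite{Cab,Pag}, here by concentric spheres. Compare also the ground state representation in \cite{FS}.

\begin{Lemma}\label{lem:calib}
We have
\[
P_s(B)\,b_s(E)=2\iint_{\I}\frac{dx\,dy}{|x-y|^{n+s}}=2(n+s)\int_0^\infty\frac{I(t)}{t^{n+s+1}}\,dt .
\]
\end{Lemma}

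\begin{proof}
Let $K_\eee(z):=|z|^{-n-s}\chi_{\{|z|>\eee\}}$. Multiply the a.e.\ identity $1=\sgn(|x|-|y|)+2\chi_{\{|x|<|y|\}}$ by $K_\eee(x-y)$ and integrate over $E^c\times E$. The integral of $\sgn(|x|-|y|)K_\eee(x-y)$ over $E\times E$ vanishes by antisymmetry, so
\[
\int_E\int_{E^c}K_\eee(x-y)\,dx\,dy=\int_E\kappa_\eee(y)\,dy+2\iint_\I K_\eee(x-y)\,dx\,dy,
\]
where
\[
\kappa_\eee(y):=\int_{\R^n}\sgn\bigl(|z|^2+2y\cdot z\bigr)K_\eee(z)\,dz=\int_{\{2|y\cdot z|<|z|^2\}}K_\eee(z)\,dz .
\]
The last equality comes from pairing $z$ with $-z$. As $\eee\downarrow0$, $\kappa_\eee(y)$ increases to $\kappa|y|^{-s}$ for some $\kappa\in(0,\infty]$, by scaling and rotation invariance. Monotone convergence gives
\[
P_s(E)=\kappa\int_E\frac{dy}{|y|^s}+2\iint_\I\frac{dx\,dy}{|x-y|^{n+s}}.
\]
For $E=B$ the set $\I$ is empty, whence $\kappa=c_{n,s}$. This proves the first equality. The second follows as in \eqref{layer}.
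\end{proof}

Next we pass from small scales to a fixed scale $\rho$. We subdivide paths, as is usual for difference quotients (see e.g.\ \cite{BBM}), but we use spirals in order to keep the modulus increasing. Let
\[
\U_\rho:=\{(x,y):\rho<|x|<|y|,\ |x-y|<\rho\}.
\]

\begin{Lemma}\label{lem:chain}
For $s\in[1/2,1)$ and $\rho>0$ we have $|\I\cap\U_\rho|\le C\rho^{n+s}\,b_s(E)$.
\end{Lemma}

\begin{proof}
We use the coordinates $x=r\theta$, $y=(r+a)\exp_\theta v$, where $(\theta,v)$ lies in the tangent bundle of $\mathbb S^{n-1}$ and $|v|<\pi$. In these coordinates
\begin{equation}\label{density}
dx\,dy=r^{n-1}(r+a)^{n-1}\Bigl(\frac{\sin|v|}{|v|}\Bigr)^{n-2}dr\,da\,d\theta\,dv .
\end{equation}
On $\U_\rho$ we have $0<a<\rho<r$, $|v|<\pi/2$ and $r\sin|v|\le|x-y|<\rho$. The curve $\gamma(\tau):=(r+\tau a)\exp_\theta(\tau v)$, $\tau\in[0,1]$, joins $x$ to $y$. Its modulus is strictly increasing, and its speed is at most $a+2r|v|<5\rho$.

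Fix an integer $N\ge1$. For $j=0,\dots,N-1$, define on $\U_\rho$ the map
\[
\Psi_j(x,y):=\bigl(\gamma(j/N),\gamma((j+1)/N)\bigr).
\]
In coordinates it reads $(r,a,\theta,v)\mapsto(r+ja/N,\,a/N,\,\theta_j,\,v_j/N)$, where $(\theta_j,v_j)$ is the image of $(\theta,v)$ under the geodesic flow at time $j/N$. This flow is bijective and preserves $|v|$ and $d\theta\,dv$, by Liouville's theorem. So $\Psi_j$ is injective and multiplies $dr\,da\,d\theta\,dv$ by $N^{-n}$. Moreover the density in \eqref{density} at $\Psi_j(x,y)$ is at least $2^{1-n}$ times its value at $(x,y)$, because $r+a<2r$ and $\frac{\sin t}t$ decreases on $(0,\pi)$. Hence $|S|\le2^{n-1}N^n|\Psi_j(S)|$ for every Borel set $S\subset\U_\rho$.

If $(x,y)\in\I\cap\U_\rho$, then $\gamma(0)\notin E$ and $\gamma(1)\in E$. So for some $j$ the pair $\Psi_j(x,y)$ belongs to $\I$, and its two points are less than $5\rho/N$ apart. Summing over $j$,
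\[
|\I\cap\U_\rho|\le2^{n-1}N^{n+1}I(5\rho/N).
\]
Given $t\in(0,\rho)$, choose $N:=\lceil5\rho/t\rceil\le6\rho/t$. Then $I(t)\ge c\,(t/\rho)^{n+1}|\I\cap\U_\rho|$, and Lemma \ref{lem:calib} yields
\[
P_s(B)\,b_s(E)\ge c\,\rho^{-n-1}|\I\cap\U_\rho|\int_0^\rho t^{-s}\,dt=\frac{c\,\rho^{-n-s}}{1-s}\,|\I\cap\U_\rho| .
\]
Since $(1-s)P_s(B)\le C$ for $s\ge1/2$ by \eqref{ball}, the lemma follows.
\end{proof}

We can now prove the substitute for Proposition \ref{prop:moment}.

\begin{Proposition}\label{prop:unif}
For $s\in[1/2,1)$ we have $M(E)\le C\bigl(\delta_s(E)+|E\Delta B|^2\bigr)$.
\end{Proposition}

\begin{proof}
Let $\rho\in(0,1/4]$. For $z\in E\Delta B$ with $|z|>\rho$, let $S(z)$ be the set of points of $B_\rho(z)$ whose modulus lies strictly between $|z|$ and $1$. If $|r-|z||<\rho/2$, then $\partial B_r\cap B_\rho(z)$ contains the cap $\partial B_r\cap B_{\rho/2}(rz/|z|)$, whose area is at least $c\rho^{n-1}$. Since $w(z)\le3\min\{||z|-1|,1\}$, we get
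\[
|S(z)|\ge c\,\rho^{n-1}\min\bigl\{\bigl||z|-1\bigr|,\rho/2\bigr\}\ge c\,\rho^n\,w(z).
\]
Let $z'\in S(z)$. If $z\in E\setminus B$, then either $z'\in E\setminus B$ or $(z',z)\in\I\cap\U_\rho$. If $z\in B\setminus E$, then either $z'\in B\setminus E$ or $(z,z')\in\I\cap\U_\rho$. Integrating in $z$ and using Lemma \ref{lem:chain},
\[
c\,\rho^n\int_{(E\Delta B)\setminus B_\rho}w\,dx\le|E\Delta B|^2+2|\I\cap\U_\rho|\le|E\Delta B|^2+C\rho^{n+s}\,b_s(E).
\]
On $B_\rho$ we have $w\le1\le2\rho^s(|x|^{-s}-1)$, because $\rho^s\le1/2$. Thus \eqref{b} gives $\int_{B_\rho\setminus E}w\,dx\le C\rho^s\,b_s(E)$. Adding the two estimates and using \eqref{osc}, we obtain
\[
M(E)\le C\rho^{-n}|E\Delta B|^2+C\rho^{1/2}\bigl(\delta_s(E)+M(E)\bigr).
\]
As $M(E)$ is finite, it suffices to choose $\rho=\rho(n)$ with $C\rho^{1/2}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
For $s\le1/2$ we apply Theorem \ref{main}. For $s>1/2$, estimate \eqref{AM} and Proposition \ref{prop:unif} hold for every translate of $E$. Taking the infimum over translations, we get
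\[
A_s(E)^2\le C\bigl(\delta_s(E)+\alpha(E)^2\bigr),
\]
and we conclude by \eqref{F2M3} with $s_0=1/2$.
\end{proof}

\end{document}
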